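\documentclass[10pt,journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\Cost}{\tilde{L}}

\begin{document}
\title{A Short Proof of the Coin Collector's Reduction\\ for Convex Coding Penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huffman's algorithm charges each codeword in proportion to its length.
When the charge is instead an increasing convex function of length,
Baer showed that an optimal prefix code can be found by solving a Coin
Collector's problem, that is, by choosing a lightest set of coins of
prescribed total width. His proof keeps the width fixed. It therefore
needs an inductive subset-sum lemma to restore the width after an
exchange of coins, and a separate argument that optimal codes meet the
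Kraft inequality with equality. We allow the width to exceed its
target. Neither auxiliary result is then needed, and the proof consists
of one deletion and one exchange. The same proof applies to nonbinary
codes with bounded lengths, and a small change covers costs that are
only nondecreasing.
\end{abstract}

\section{Introduction}

\IEEEPARstart{H}{uffman} coding \cite{Huff} solves the prefix coding
problem when the objective is expected length. Campbell \cite{Camp}
proposed measuring a code instead by a quasiarithmetic mean
$\varphi^{-1}(\sum_i p_i\varphi(l_i))$ with $\varphi$ increasing, and
Baer \cite{Baer06} gave an efficient algorithm for every convex
$\varphi$. The main theorem of that paper \cite[Theorem~4]{Baer06}
reduces the coding problem to the Coin Collector's problem of Larmore
and Hirschberg \cite{LaHi}. Our purpose is to prove this theorem more
simply.

Let $n\ge2$ items have probabilities $p_1\ge\dots\ge p_n>0$, and fix a
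length limit $l_{\max}\ge\lceil\log_2 n\rceil$. A vector
$\bl\in\{0,\dots,l_{\max}\}^n$ lists the codeword lengths of a binary
prefix code if and only if it satisfies the Kraft inequality \cite{McMi}
\[
\kappa(\bl)\triangleq\sum_{i=1}^n 2^{-l_i}\le1 ,
\]
and we then call $\bl$ itself a \emph{code}. Since $n\ge 2$, every code
has all $l_i\ge1$. The choice $l_{\max}=n-1$ gives the problem with no
length limit, because contracting the one-child vertices of a code tree
lengthens no codeword and leaves depth at most $n-1$.

\begin{definition}
A \emph{cost function} $f(l,p)$ takes values in $[0,\infty]$, is
nondecreasing in $l$, and is finite at $l=0$. Its increments are
\[
M_f(l,p)\triangleq f(l,p)-f(l-1,p),
\]
taken to be $\infty$ when $f(l,p)=\infty$. We call $f$
\emph{increasing} if the increments are positive, \emph{convex} if they
are nondecreasing in $l$, and \emph{differentially monotonic} if they
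are nondecreasing in $p$ for each $l>1$. The \emph{penalty} of $\bl$ is
\[
\Cost(\bp,\bl,f)\triangleq\sum_{i=1}^n f(l_i,p_i).
\]
\end{definition}

A code is \emph{optimal} if it has the least penalty among codes. We
assume throughout that this least penalty is finite. Campbell's problem
is the case $f(l,p)=p\varphi(l)$.

Larmore and Hirschberg \cite{LaHi} introduced the reduction for linear
costs with a length limit. Baer extended it to convex costs
\cite{Baer06} and then to nonbinary codes with upper and lower length
limits \cite{Baer20}. Both of Baer's proofs have three parts:
\begin{enumerate}
\item optimal codes have $\kappa(\bl)=1$;
\item by induction on cardinality, a set of coins contains a subset
whose width is any prescribed tail of the expansion of the total width;
\item a coin can be exchanged for a wider one, after which part 2
supplies a subset to discard so that the width is again correct.
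\end{enumerate}
We keep the exchange in part 3. We also use the observation, underlying
parts 1 and 2, that the smallest width in a set divides all the others.
The difference is that we minimize over sets of \emph{at least} the
target width. An exchange then never leaves the feasible region, so
nothing has to be restored. Part 2 disappears, and part 1 becomes a
consequence of the theorem.

Related reductions appear elsewhere. Fujiwara and Jacobs \cite{FuJa}
solve the nonbinary problem for nondecreasing convex costs with a
generalized Coin Collector algorithm. For linear costs, Seddighin and
Seddighin treat the Kraft inequality as a knapsack budget \cite{SeSe1}
and express the Huffman cost as a prefix sum of a Package-Merge list
\cite{SeSe2}. Our comparison of proofs is with \cite{Baer06,Baer20}; we
have not examined the proofs in \cite{FuJa,SeSe1,SeSe2} and claim no
priority over them.

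Section~\ref{examples} lists costs to which the theorem applies.
Section~\ref{alg} sets up the notation and proves the theorem in
Subsection~\ref{general}; that proof depends on nothing that follows it.
For completeness we then derive the quadratic-time, linear-space
algorithm of \cite{Baer06}, and we discuss the hypotheses and some
extensions. Section~\ref{conclusion} concludes, and the Appendix treats
the Package-Merge algorithm.

\section{Examples}
\label{examples}

The following costs, all considered in \cite{Baer06}, are increasing,
convex, and differentially monotonic:
\begin{itemize}
\item the moment cost $p\,l^a$ for $a\ge1$;
\item the quadratic cost $p(\alpha l+\beta l^2)$ for $\alpha,\beta\ge0$
not both zero, which arises in minimizing delay \cite{Larm};
\item Campbell's exponential cost $p\,2^{\theta l}$ for $\theta>0$;
\item the cost $(1-p)^{-l}$, which is not linear in $p$.
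\end{itemize}
Each keeps these properties if it is set to $\infty$ beyond a fixed
length. The reduction does not require differential monotonicity, which
matters only for time and space bounds.

\section{Algorithms}
\label{alg}

\subsection{Nodeset Notation}

We use the notation of \cite{Baer06}, which goes back to Larmore
\cite{Larm}.

\begin{definition}
Let $I\triangleq\{1,\dots,n\}\times\{1,\dots,l_{\max}\}$. The
\emph{node} $(i,l)\in I$ belongs to item $i$ and level $l$. Its
\emph{width} is $\rho(i,l)\triangleq2^{-l}$ and its \emph{weight} is
$\mu(i,l)\triangleq M_f(l,p_i)$. For $S\subseteq I$, the totals are
written $\rho(S)$ and $\mu(S)$. The \emph{nodeset} of
$\bl\in\{0,\dots,l_{\max}\}^n$ is
\[
\eta(\bl)\triangleq\{(i,l)\in I : l\le l_i\}.
\]
\end{definition}

A set has the form $\eta(\bl)$ exactly when, along with each node
$(i,l)$ with $l>1$, it contains $(i,l-1)$. Summing over the nodes of
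each item gives
\begin{align}
\rho(\eta(\bl))&=n-\kappa(\bl), \label{width}\\
\mu(\eta(\bl))&=\Cost(\bp,\bl,f)-L_0(\bp,f), \label{weight}
\end{align}
where $L_0(\bp,f)\triangleq\sum_i f(0,p_i)$ does not depend on $\bl$.

\subsection{The Coin Collector's Problem}

Given coins whose widths are powers of two, the Coin Collector's problem
asks for a lightest subset of total width $t$. The instance of interest
has the nodes as coins and $t=n-1$:
\begin{equation}
\begin{array}{ll}
\mbox{Minimize} & \mu(S)\ \mbox{ over } S\subseteq I\\
\mbox{subject to} & \rho(S)=n-1 .
\end{array}
\label{cc}
\end{equation}
A \emph{solution} means a minimizing set. Nothing in (\ref{cc}) requires
$S$ to be the nodeset of a length vector. The theorem says that
minimality forces this.

\subsection{A General Algorithm}
\label{general}

\emph{The key idea:} By (\ref{width}), the Kraft inequality says that
the width is at least $n-1$, so we minimize under that constraint.

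\begin{theorem}[Baer \cite{Baer06}]
\label{main}
Let $f$ be convex and increasing. Then (\ref{cc}) has a solution, and
every solution $N$ equals $\eta(\bl^N)$ for an optimal code $\bl^N$. In
particular,
\begin{equation}
\mu(N)=\min_{\bl:\,\kappa(\bl)\le1}\Cost(\bp,\bl,f)-L_0(\bp,f).
\label{value}
\end{equation}
\end{theorem}

\begin{IEEEproof}
Call $S\subseteq I$ \emph{wide} if $\rho(S)\ge n-1$. By (\ref{width}),
$\eta(\bl)$ is wide if and only if $\bl$ is a code. By (\ref{weight}),
some wide set therefore has finite weight.

\emph{Deletion.} Every lightest wide set $S$ has width exactly $n-1$.
Indeed, suppose $\rho(S)>n-1$ and take a narrowest node of $S$. Both
$\rho(S)$ and $n-1$ are integer multiples of its width, so deleting it
leaves a wide set. That set is lighter because $f$ is increasing, a
contradiction. Hence the solutions of (\ref{cc}) are precisely the
lightest wide sets.

\emph{Exchange.} Suppose a solution $N$ contains a node $(i,l)$ with
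$l>1$ but not $(i,l-1)$. Trading the first for the second increases the
width and, by convexity, does not increase the weight. The result is a
lightest wide set of width greater than $n-1$, which is impossible.
Hence $N=\eta(\bl^N)$ for some $\bl^N$.

Since $N$ is wide, $\bl^N$ is a code. Since $N$ is no heavier than the
nodeset of any other code, (\ref{weight}) shows that $\bl^N$ is optimal
and that (\ref{value}) holds.
\end{IEEEproof}

The converse follows at once. The nodeset of any optimal code is wide
and weighs the same as $N$, so it too is a solution. Thus $\eta$ is a
bijection from optimal codes to solutions, and by (\ref{width}) every
optimal code has $\kappa(\bl)=1$.

To find an optimal code, one sorts each level by weight and applies the
Package-Merge algorithm of the Appendix to (\ref{cc}). This takes
$O(nl_{\max}\log n)$ time and $O(nl_{\max})$ space. Here and below, an
arithmetic operation or an evaluation of $f$ takes constant time, and a
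number takes constant space.

\subsection{A Linear-Space Algorithm}

With differential monotonicity, sorting is unnecessary and the space can
be reduced. The method is that of \cite{LaHi,Baer06}. We include it to
show that the complexity bound of \cite{Baer06} needs only
Theorem~\ref{main} and the Appendix.

\begin{theorem}[Baer \cite{Baer06}]
\label{space}
Let $f$ be convex, increasing, and differentially monotonic, and let
$l_{\max}\le n-1$. Then an optimal code can be found in $O(nl_{\max})$
time and $O(n)$ space.
\end{theorem}

\begin{IEEEproof}
By Theorem~\ref{main}, every solution contains all of level $1$. List
each other level in the order $i=n,\dots,1$, which is an order of
nondecreasing weight.

We describe a recursive routine. Its input is a rectangle $R$ (an
interval of items times an interval of levels greater than $1$) and a
number $s$ such that $\rho(N\cap R)=s$ for some solution $N$. Its output
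is a lightest subset of $R$ of width $s$. The first call has all items,
all levels greater than $1$, and $s=n/2-1$. Its output, together with
level $1$, is a solution.

If $R$ is empty, there is nothing to do. Otherwise, let $S$ be the set
that Package-Merge selects from $R$ for width $s$. Then
$N'=(N\setminus R)\cup S$ is a solution, so by Theorem~\ref{main} it is
the nodeset of a code.

Let $h$ be a middle level of $R$. Run Package-Merge, storing for each
package only its weight, its number of nodes at level $h$, and the width
of its nodes at levels greater than $h$. In $O(|R|)$ time and $O(n)$
space, this yields the last two quantities for $S$; call them $m$ and
$s_1$. By Theorem~\ref{pm}, the $m$ nodes belong to the last $m$ items
of $R$. Because $N'$ is the nodeset of a code, $S$ has three parts:
\begin{enumerate}
\item all nodes of $R$ that belong to these $m$ items and have level at
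most $h$;
\item a set of width $s_1$ in the rectangle $R_1\subseteq R$ formed by
these items and the levels greater than $h$;
\item a set in the rectangle $R_2\subseteq R$ formed by the other items
and the levels less than $h$, whose width $s_2$ is found by subtraction.
\end{enumerate}
The routine outputs the first part and calls itself on $(R_1,s_1)$ and
$(R_2,s_2)$, which are admissible inputs because of $N'$. These calls
return sets with the same widths as the other two parts and no greater
weight. The whole output is therefore a lightest subset of width $s$.

The rectangles $R_1$ and $R_2$ share no item, and each has at most half
the levels of $R$. Thus $|R_1|+|R_2|\le|R|/2$, and the total time is
$O(nl_{\max})$. The recursion has depth $O(\log l_{\max})$, and the
output is stored as one counter per item, so the space is $O(n)$. By
Theorem~\ref{main}, the counters end as the lengths of an optimal code.
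\end{IEEEproof}

\subsection{Further Refinements}

The definition of a penalty in \cite{Baer06} asks only that $f$ be
nondecreasing, but the proof there uses strict increase and a finite
optimum, as ours does. Neither assumption can be dropped from the
conclusion $N=\eta(\bl^N)$. For $n=4$ and $l_{\max}=3$, the set
$I\setminus\{(1,1)\}$ has width $3$ and is not the nodeset of any length
vector. Yet it solves (\ref{cc}) if all weights are zero, or if all are
infinite.

For nondecreasing costs, the rest of the theorem remains true if lengths
are read off by counting nodes, as is customary with Package-Merge.

\begin{theorem}
\label{weak}
Let $f$ be convex but not necessarily increasing. Then (\ref{cc}) has a
solution. For any solution $N$, let $l_i^N$ be the number of nodes of
item $i$ in $N$. Then $\bl^N$ is an optimal code and (\ref{value})
holds.
\end{theorem}

\begin{IEEEproof}
Among the lightest wide sets, take one with the fewest nodes. Deleting a
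node never adds weight, so the deletion step shows that this set has
width $n-1$. Hence solutions exist, and each solution $N$ is a lightest
wide set. Moving the nodes of each item $i$ to levels $1,\dots,l_i^N$
neither decreases the width nor increases the weight. So $\eta(\bl^N)$
is also a lightest wide set, and (\ref{width}) and (\ref{weight}) give
the claim.
\end{IEEEproof}

The proofs of Theorems~\ref{main} and~\ref{weak} never compare the
increments of different items, so each item may have its own cost
function.

They also use only two facts about widths: widths decrease with the
level, and each width divides all larger widths and the target. Consider
then $D$-ary codes with lengths in $[l_{\min},l_{\max}]$, where
$D^{l_{\min}}\le n\le D^{l_{\max}}$ and $D-1$ divides $n-1$. Use the
levels $l_{\min}+1,\dots,l_{\max}$ with widths $D^{-l}$, and put
$L_0=\sum_i f(l_{\min},p_i)$. Then (\ref{weight}) is unchanged, and
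\[
\rho(\eta(\bl))=\frac{nD^{-l_{\min}}-\sum_iD^{-l_i}}{D-1}.
\]
The Kraft inequality now says that the width is at least
\[
t=\frac{n-D^{l_{\min}}}{D-1}\,D^{-l_{\min}},
\]
a nonnegative integer multiple of $D^{-l_{\min}}$. Both proofs therefore
apply with $t$ in place of $n-1$ and $l_{\min}+1$ as the first level.
This recovers \cite[Theorem~2]{Baer20}.

\section{Conclusion}
\label{conclusion}

Once the Kraft inequality is kept as an inequality, the reduction of
convex coding to the Coin Collector's problem needs no lemma. Positive
weights force a lightest wide set to have exactly the target width, and
convexity then forces it to be the nodeset of a code. The algorithms and
their complexity are unchanged. Some condition such as convexity is to
be expected, since the problem with arbitrary costs for each item is
NP-hard \cite{FuJa}.

\appendix[The Package-Merge Algorithm]

The algorithm and the argument below are due to Larmore and Hirschberg
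\cite{LaHi}. Coins are given in levels $a,\dots,b$. Level $l$ is a list
of at most $r$ coins of width $2^{-l}$, sorted by weight. The target $t$
is the width of some subset.

\emph{Basis, $a=b$:} Take the first $2^bt$ coins.

\emph{Step, $a<b$:} If $2^bt$ is odd, take the first coin of level $b$
and subtract its width from $t$. Group the remaining coins of level $b$
into consecutive pairs, discarding any leftover coin. Treat each pair as
one coin, a \emph{package}, with the combined width and weight. Merge
the packages into level $b-1$, preserving the order within both lists,
and continue with levels $a,\dots,b-1$.

\begin{theorem}
\label{pm}
The algorithm selects a lightest set of width $t$, and this set contains
an initial segment of each level and no other coins. It takes
$O(r(b-a+1))$ time, and no list has more than $2r$ entries.
\end{theorem}

\begin{IEEEproof}
We use induction on $b-a$; the basis is clear. For $a<b$, the number of
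level-$b$ coins in a set of width $t$ has the parity of $2^bt$, because
all other widths are even multiples of $2^{-b}$. Replacing those coins
by equally many from the front of the list adds no weight. Some optimal
set therefore uses, at level $b$, the coin taken in the step (if any)
and whole packages. Conversely, any feasible set for the new instance,
unpacked and joined with that coin, is feasible for the old one. The
step thus preserves optimality.

An initial segment of the merged list consists of an initial segment of
level $b-1$ and an initial segment of the packages. The latter, with the
coin taken in the step, unpacks to an initial segment of level $b$.

Finally, a list of at most $2r$ entries yields at most $r$ packages, so
the next list also has at most $2r$ entries. Each step therefore takes
$O(r)$ time.
\end{IEEEproof}

\end{document}
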